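\documentclass{ws-procs961x669}
\usepackage[super,compress]{cite}
\begin{document}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bA{{\bf A}}
\def\bB{{\bf B}}
\def\bE{{\bf E}}
\def\bJ{{\bf J}}
\def\bb{{\bf b}}
\def\bd{{\bf d}}
\def\bn{{\bf n}}
\def\bv{{\bf v}}
\def\ez{{\bf e}_z}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\curl{\nabla\times}
\def\la{\langle}
\def\ra{\rangle}

\title{Helical condensates of the Stueckelberg photon and Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\begin{abstract}
The longitudinal quanta of a Stueckelberg photon have been proposed as an
ultralight dark matter condensate. In an ideal conductor they are massless and
cannot play this role. We show that the same theory has another condensate, in
which the magnetic helicity $H$ takes the place of particle number. With
weak-field self-gravity and a plasma of negligible mass, we prove that there is
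a bound, force-free ground state for every $H\neq0$ and that the set of ground
states is nonlinearly stable. For photon mass $m$ and small $\alpha=Gm^2|H|$
these states are almost pressureless and have mass
$m|H|\,[1-(\frac1{24}+o(1))\,\alpha^2\ln^2\alpha]$. Their binding energy exceeds
that of the usual fuzzy dark matter soliton by a factor that grows without
limit as $\alpha\to0$.
\end{abstract}

\section{Introduction}
In 1867 William Thomson suggested that atoms are knotted vortex tubes which owe
their permanence to topology.\cite{kelvin} The idea failed for atoms and
returned in plasma physics. Woltjer\cite{woltjer} found that a perfect conductor
preserves the magnetic helicity, a measure of the linking of field
lines,\cite{moffatt} and that the field of least energy at fixed helicity exerts
no force. Taylor\cite{taylor} argued that real plasmas relax to such fields. For
a massless photon these states need a wall, because a dilation at fixed helicity
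lowers the energy to zero. A photon mass stops the dilation, and this makes
Thomson's idea relevant to dark matter.

In the fuzzy dark matter picture a very light boson forms self-gravitating
condensates.\cite{hui} Govindarajan,\cite{trg} continuing work with
Kalyanapuram,\cite{gk} proposed that this boson is the Stueckelberg
field\cite{stueckelberg} of a photon with mass between $10^{-24}$ and
$10^{-18}$~eV. The argument is heuristic, and the size of the condensate is
estimated by the Compton wavelength. It also leaves two difficulties. A real
vector field has no exactly conserved particle number. More seriously, the
universe is a good conductor, and linear response theory shows that the
longitudinal mode loses its mass gap in a plasma.\cite{darkqed,wall,axial}

The known self-gravitating states of a massive vector field, Proca stars and
polarized solitons,\cite{brito,adshead,jain} live in vacuum. They rely on an
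oscillating electric field, which a conductor shorts out. On the plasma side,
Ryutov, Budker and Flambaum\cite{ryutov} studied Proca stresses in galaxies,
Bhattacharjee\cite{bhatta} studied Beltrami equilibria with a photon mass, and
Hwang and Noh\cite{hwang} formulated Proca magnetohydrodynamics in curved
spacetime. We know of no earlier construction of a self-gravitating condensate
of the massive photon inside a conductor.

We give such a construction here, prove stability, and find the binding energy
with its sharp constant. The conductor now supplies the conserved number that
was missing. For existence and stability we use the methods of
Lions\cite{lions} and of Cazenave and Lions.\cite{cazenave} The use of Fourier
restriction for a dispersion law with a sphere of minima follows Lenzmann and
Weth,\cite{lw} who treated a local nonlinearity. The reduction of a Coulomb
energy to a one-dimensional problem with a logarithmic coupling is familiar from
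the polaron in a strong magnetic field.\cite{frank} There an external field
selects the axis, while our problem is isotropic.

Section 2 explains the role of helicity and states the theorem. The binding
energy is derived in Sec.~3, and existence and stability in Sec.~4. In Sec.~5 we
list the consequences for cosmology, including a strong restriction on the
ordinary photon. We conclude in Sec.~6.

\section{Stueckelberg field in a conductor}
\subsection{Proca and Stueckelberg theory with Ohm's law}
We use Heaviside--Lorentz units with $\hbar=c=1$ and signature $(-+++)$. The
Lagrangian is
\be
{\cal L}=-\tfrac14F_{\mu\nu}F^{\mu\nu}
-\tfrac12\,(mA_\mu-\partial_\mu\phi)^2+J^\mu A_\mu .
\ee
From now on $A_\mu=(-V,\bA)$ denotes the gauge invariant combination
$A_\mu-\partial_\mu\phi/m$. Thus $\bB=\curl\bA$ and
$\bE=-\partial_t\bA-\nabla V$. Conservation of the current gives
$\nabla_\mu A^\mu=0$.

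An ideal conductor with velocity $\bv$ obeys $\bE+\bv\times\bB=0$. A purely
longitudinal field has $\bB=0$, so in the conductor it has $F_{\mu\nu}=0$. Then
locally $A_\mu=\partial_\mu\chi$ with $\nabla^\mu\nabla_\mu\chi=0$, and $m$ has
dropped out. This is the ideal limit of the linear results quoted above, and it
holds at any amplitude. The longitudinal quanta therefore have no
nonrelativistic regime, and a cold state needs a magnetic field.

\subsection{Helical fields as the dark matter candidate}
Define the helicity density $h=\bA\cdot\bB$ and the helicity
$H=\int h\,d^3x$. For a localized field
\be
\frac{dH}{dt}=-2\int\bE\cdot\bB\;d^3x . \label{hel}
\ee
This does not involve the metric, and it vanishes in an ideal conductor. The
next statement shows that $m|h|$ acts as a density of rest mass.

\begin{proposition}\label{prop}
In the local rest frame of an ideal conductor, let $\rho$ be the energy density
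of the field and $p_{\max}$ its largest principal pressure. Then
\be
p_{\max}=\tfrac12m^2V^2+\tfrac12|\bB-m\bA|\,|\bB+m\bA|,\qquad
\rho-p_{\max}\le m|h|\le\rho .
\ee
The energy momentum tensor is that of dust at rest in this frame if and only if
$V=0$ and $\bB=\pm m\bA$. In that case $\rho=m|h|$.
\end{proposition}

\begin{proof}
Put $\bd_\pm=\bB\pm m\bA$. Since $\bE=0$, the momentum density is $m^2V\bA$,
and
\[
\rho=\tfrac12m^2V^2+\tfrac14\left(|\bd_+|^2+|\bd_-|^2\right),\qquad
mh=\tfrac14\left(|\bd_+|^2-|\bd_-|^2\right),
\]
\[
T_{ij}=\tfrac12\left(m^2V^2+\bd_+\cdot\bd_-\right)\delta_{ij}
-\tfrac12\left(d_{+i}d_{-j}+d_{-i}d_{+j}\right).
\]
The eigenvalues of $T_{ij}$ are $\frac12m^2V^2\pm\frac12|\bd_+||\bd_-|$ and
$\frac12m^2V^2+\frac12\bd_+\cdot\bd_-$. Hence
$\rho-p_{\max}=\frac14(|\bd_+|-|\bd_-|)^2\le m|h|$, and the other claims can be
read off.
\end{proof}

For example $\bA\propto(\cos mz,-\sin mz,0)$ is a static solution with
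$\bB=m\bA$ and $\bJ=2m\bB$. It exerts no force on the plasma, and its stress
vanishes at every point without any averaging. We now ask whether gravity can
gather such a field into a body of finite mass.

\subsection{Self-gravity and the main result}
We treat gravity in the weak-field approximation, as is usual for fuzzy dark
matter, and we neglect the mass of the plasma. The metric is
$ds^2=-w\,dt^2+w^{-1}d{\bf x}^2$, where $w=1+2U$ for a weak potential $U$, and
the Lagrangian acquires the term $-|\nabla U|^2/8\pi G$.

This approximation cannot describe collapse, so we cut the coupling off at large
$|U|$. Let $P$ be the orthogonal projection on divergence-free fields, which is
also bounded on $L^4$. Fix $0<\eta\le1/36$ with
$\eta\|P\|_{L^4\to L^4}\le1/2$, and fix any smooth function $w(U)$ with
\be
|w-1|\le\eta,\qquad 0\le w'\le2,\qquad w=1+2U\ \ \mbox{for}\ \ |U|\le\eta/4 .
\ee
We will prove that the light ground states never reach the cutoff.

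With $\bJ$ the current per unit coordinate area, the field equations are
\begin{eqnarray}
&&\partial_t(\bE/w)=\curl(w\bB)+m^2\bA-\bJ,\qquad
\partial_t(V/w^2)+\nabla\cdot\bA=0,\nonumber\\
&&\nabla^2U=2\pi G\,w'\left(\bE^2/w^2+\bB^2+2m^2V^2/w^3\right).\label{eom}
\end{eqnarray}
For weak fields the last equation is $\nabla^2U=4\pi G(\rho+T_{ii})$, as in
Einstein's theory. These equations give $d\cE/dt=-\int\bJ\cdot\bE$, where
\begin{eqnarray}
\cE&=&\cF(\bA,U)+\int\left(\frac{\bE^2}{2w}+\frac{m^2V^2}{2w^2}\right),\\
\cF(\bA,U)&=&\frac12\int\left(w\bB^2+m^2\bA^2\right)
+\frac1{8\pi G}\int|\nabla U|^2 . \label{F}
\end{eqnarray}
We allow all fields on ${\bf R}^3$ with $\bA,\bB,\bE,V,\nabla U\in L^2$ and
$U\in L^6$. The sum of these five $L^2$ norms is the energy norm. Let $M(H)$ be
the infimum of $\cF$ at helicity $H$. A minimizer, taken with $\bE=V=0$, is
called a ground state.

\begin{theorem}\label{main}
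Let $H\ne0$ and $\alpha=Gm^2|H|$.

\noindent{\rm(a)} Ground states exist and $M(H)<m|H|$. Each is a static weak
solution of Eq.~(\ref{eom}) with $\bJ=\mu\bB$ for a constant $\mu$, so that
$\bJ\times\bB=0$.

\noindent{\rm(b)} For every $\epsilon>0$ there is a $\delta>0$ with the
following property. Any configuration with $\cE\le M(H)+\delta$ and helicity
within $\delta$ of $H$ lies within $\epsilon$ of a ground state in the energy
norm.

\noindent{\rm(c)} As $\alpha\to0$, with $\ell=\ln(1/\alpha)$,
\be
M(H)=m|H|\left[1-\Big(\frac1{24}+o(1)\Big)\alpha^2\ell^2\right].\label{mass}
\ee
Uniformly over ground states, $\sup|U|=O(\alpha)$ and
\be
\int|\bB-{\rm sgn}(H)\,m\bA|^2=\Big(\frac1{12}+o(1)\Big)\alpha^2\ell^2\,m|H| .
\label{cold}
\ee
A ball that contains half of the first integral in Eq.~(\ref{F}) has radius at
least $c/(m\alpha\ell)$, with an absolute constant $c>0$.
\end{theorem}

Part (b) is nonlinear stability in the energetic sense. An ideal plasma conserves
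$H$, and it can raise $\cE$ only by giving up its own kinetic and thermal energy.
If that energy is small, a solution which starts near a ground state stays near
the set of ground states for as long as it exists. No symmetry of the
perturbation is assumed, and the plasma flow is otherwise arbitrary.

By part (c) and Proposition~\ref{prop}, the integrated pressure of a light ground
state is $O(\alpha\ell)M$, so the state is cold. Also $\alpha\simeq GMm$. The
scalar and vector solitons in vacuum\cite{hui,jain} have binding energy
$0.054\,\alpha^2M$, and Eq.~(\ref{mass}) exceeds this by a factor proportional
to $\ell^2$.

\section{Gravitational binding mechanism}
A reflection changes the sign of $H$, so let $H>0$. Measure lengths in units of
$1/m$, $\bA$ in units of $m\sqrt H$, and energy in units of $mH$. Then $\cF$
becomes
\[
\cF_\alpha=\frac12\int\left(w\bB^2+\bA^2\right)+\frac{\|\nabla U\|^2}{8\pi\alpha},
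\]
with the constraint $\la\bA,\bB\ra=1$. Here $\|\cdot\|$ and $\la\cdot,\cdot\ra$
refer to $L^2$. Call the infimum $e(\alpha)$. On the constraint,
\be
\cF_\alpha-1=\frac12\|\bB-\bA\|^2+\frac12\int(w-1)\bB^2
+\frac{\|\nabla U\|^2}{8\pi\alpha}. \label{bog}
\ee
For a wave of positive helicity the first term vanishes on the whole sphere
$|k|=1$. A wave packet can therefore be made very narrow at little cost, and
this produces the logarithm.

We write $C$ for absolute constants, and
\be
D(\varrho)=\int\!\!\int\frac{\varrho(x)\varrho(y)}{|x-y|}
=\frac1{2\pi^2}\int\frac{|\hat\varrho(q)|^2}{q^2}\,d^3q,\qquad
\hat\varrho(q)=\int e^{-iq\cdot x}\varrho\,d^3x .
\ee

\subsection{A filament gives the upper bound}
Let $f(s)=2^{-1/2}\,{\rm sech}\,s$, for which $\int f^2=1$ and
$\int f'^2=\int f^4=1/3$. Let $\xi$ be smooth and supported in the unit disc,
with $\int\xi^2=1$. Define
\[
L=\frac2{\alpha\ell},\qquad R^2=L\ell,\qquad
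u=\frac{f(z/L)\,\xi(x_\perp/R)}{R\sqrt L},\qquad \bn=(\cos z,-\sin z,0).
\]
Take $\bA=u\,\bn+u_1\ez$ with $u_1=(\nabla_\perp u\times\bn)\cdot\ez$. Since
$\curl\bn=\bn$, the first transverse derivatives cancel in
\[
\bB-\bA=(\partial_zu)\,\ez\times\bn+\nabla_\perp u_1\times\ez .
\]
The last term has norm $O(R^{-2})=o(1/L)$. Hence
$\|\bB-\bA\|^2=(1+o(1))/3L^2$ and $\la\bA,\bB\ra=1+o(1)$.

Choose $U=-\alpha|x|^{-1}*u^2$. Then $-C\alpha\le U\le0$, so $w-1=2U$ for small
$\alpha$, and the last term of Eq.~(\ref{bog}) equals $\alpha D(u^2)/2$. From
$\bB^2\ge(1-\sqrt\alpha)u^2-|\bB-\bA|^2/\sqrt\alpha$ we get
\[
\int U\bB^2\le-(1-\sqrt\alpha)\,\alpha D(u^2)+C\sqrt\alpha/L^2 .
\]
Transverse separations in the support of $u$ are at most $2R$. Therefore
\[
D(u^2)\ge\frac1L\int\!\!\int\frac{f(s)^2f(s')^2\,ds\,ds'}
{\sqrt{(s-s')^2+4R^2/L^2}}
=\frac{2+o(1)}{L}\,\ln\frac LR\int f^4=\frac{(1+o(1))\,\ell}{3L}.
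\]
Normalizing the helicity to 1 multiplies the first two terms of Eq.~(\ref{bog})
by $1+o(1)$. We conclude that
\be
e(\alpha)-1\le\frac{1+o(1)}{6L^2}-\frac{(1-o(1))\,\alpha\ell}{6L}
=-\Big(\frac1{24}+o(1)\Big)\alpha^2\ell^2 . \label{upper}
\ee

\subsection{Coulomb energy of waves near a sphere}
To show that nothing does better we use three published inequalities. For
$g\in L^2(S^2)$ put $g^\vee(x)=\int_{S^2}e^{ix\cdot\omega}g(\omega)\,d\omega$.
The Tomas--Stein theorem\cite{tomas,stein} and the Agmon--H\"ormander
estimate\cite{agmon} state that
\be
\|g^\vee\|_{L^4({\bf R}^3)}\le C\|g\|_{L^2(S^2)},\qquad
\int_{|x|<r}|g^\vee|^2\le Cr\,\|g\|^2_{L^2(S^2)} . \label{ts}
\ee
For functions on the line, the sharp inequality of Sz.-Nagy\cite{nagy} is
\be
\int|f|^4\le\frac1{\sqrt3}\,\|f\|^3\|f'\| . \label{nagy}
\ee

\begin{lemma}\label{lem}
Let $\psi$ be a vector field whose unitary Fourier transform $\tilde\psi$ is
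supported in $\frac12\le|k|\le\frac32$. Put $N=\|\psi\|^2$ and
$K=\int(|k|-1)^2|\tilde\psi|^2$. If $0<\delta<Q\le\theta/2\le1/8$, then
\be
D(|\psi|^2)\le\frac{2\ln(Q/\delta)}{\sqrt3\,(1-\sqrt3\,Q/\theta)^2}\,
N^{3/2}\big(\sqrt K+6\theta^2\sqrt N\big)+\frac{2\delta N^2}{\pi}
+\frac{CNK}{Q^2}. \label{coul}
\ee
Moreover $\int|\psi|^2\le Cr\sqrt{NK}$ over any ball of radius $r$.
\end{lemma}

\begin{proof}
Let $\varrho=|\psi|^2$. We divide the integral for $D$ into three ranges of $q$.

{\em Small $q$.} Since $|\hat\varrho|\le N$, the range $|q|\le\delta$
contributes at most $2\delta N^2/\pi$.

{\em Large $q$.} By Plancherel's theorem, the range $|q|\ge Q$ contributes at
most $4\pi\|\psi\|_4^4/Q^2$. Write $\psi$ as an integral over the spheres
$|k|=t$. By Eq.~(\ref{ts}) and the Cauchy--Schwarz inequality with weight
$(t-1)^2+\kappa^2$,
\[
\|\psi\|_4\le C\int_{1/2}^{3/2}\|\tilde\psi(t\,\cdot)\|_{L^2(S^2)}\,dt
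\le C\kappa^{-1/2}(K+\kappa^2N)^{1/2}.
\]
The choice $\kappa^2=K/N$ gives $\|\psi\|_4^4\le CNK$. The same computation with
the second inequality of Eq.~(\ref{ts}) proves the last claim of the lemma.

{\em Intermediate $q$.} With $g=|\tilde\psi|$ we have
$|\hat\varrho(q)|\le S(q):=\int g(k)g(k+q)\,d^3k$. Tile $k$ space by cubes of
side $\theta$. Let $g_j$ be the restriction of $g$ to the $j$th cube, and form
$S_j$ from $g_j$ as $S$ was formed from $g$. Translate the tiling uniformly at
random. For $|q|<Q$, the points $k$ and $k+q$ share a cube with probability
$\prod_i(1-|q_i|/\theta)\ge1-\sqrt3\,Q/\theta$. Hence
\be
\big(1-\sqrt3\,Q/\theta\big)\,\|S\|_*\le{\rm Average}\sum_j\|S_j\|_*,\qquad
\|S\|_*^2:=\int_{\delta<|q|<Q}\frac{S^2\,d^3q}{2\pi^2q^2}. \label{avg}
\ee

Fix a tiling. In each cube that meets the shell, pick a point of the shell and
let $\omega_j$ be its direction. Any other point $k$ of the shell in that cube
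has $k\cdot\omega_j>0$, and its component normal to $\omega_j$ is at most
$\sqrt3\,\theta$. Thus $0\le|k|-k\cdot\omega_j\le6\theta^2$. With
$N_j=\int g_j^2$ and $K_j=\int(k\cdot\omega_j-1)^2g_j^2$, it follows that
\be
\sum_jN_j=N,\qquad\Big(\sum_jK_j\Big)^{1/2}\le\sqrt K+6\theta^2\sqrt N .
\label{sums}
\ee

Let $\Gamma_j(s)$ be the $L^2$ norm of $g_j$ on the plane $k\cdot\omega_j=1+s$.
Let $f_j$ be the inverse unitary Fourier transform of $\Gamma_j$, so that
$\|f_j\|^2=N_j$ and $\|f_j'\|^2=K_j$. The Cauchy--Schwarz inequality on each
plane gives
\[
S_j(q)\le\int\Gamma_j(s)\,\Gamma_j(s+q_\parallel)\,ds,\qquad
q_\parallel=q\cdot\omega_j .
\]
The square of the right side has integral $2\pi\int|f_j|^4$ over $q_\parallel$.
At fixed $q_\parallel$, the integral of $d^2q_\perp/q^2$ over $\delta<|q|<Q$ is
at most $2\pi\ln(Q/\delta)$. With Eq.~(\ref{nagy}) we obtain
\[
\|S_j\|_*^2\le\frac2{\sqrt3}\,\ln(Q/\delta)\,N_j^{3/2}K_j^{1/2}.
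\]
H\"older's inequality gives
$\sum_jN_j^{3/4}K_j^{1/4}\le N^{3/4}(\sum_jK_j)^{1/4}$. Inserting this and
Eq.~(\ref{sums}) in Eq.~(\ref{avg}) yields the first term of Eq.~(\ref{coul}).
\end{proof}

\subsection{The lower bound}
The curl acts on a Fourier mode with eigenvalues $|k|$, $0$ and $-|k|$. Let
$\psi$ be the spectral projection of $\bA$ on the eigenvalues in
$[\frac12,\frac32]$. Put $\bb=\curl\psi$, $\bA'=\bA-\psi$ and $\bB'=\bB-\bb$.
Then
\[
\|\bB-\bA\|^2=K+K',\qquad K=\|\bb-\psi\|^2,\qquad K'=\|\bB'-\bA'\|^2,
\]
and $K$ is the quantity in Lemma~\ref{lem}. Outside $[\frac12,\frac32]$ we have
$\lambda^2\le9(\lambda-1)^2$ and $1\le4(\lambda-1)^2$. Hence $\|\bB'\|^2\le9K'$
and $\|\bA'\|^2\le4K'$.

Since $|w-1|\le\min(2|U|,\frac1{36})$,
\[
\frac12\int(w-1)\bB^2\ge-\int|U|\,\bb^2-6\|U\bb\|\sqrt{K'}-\frac{K'}8 .
\]
Using $6xy\le72x^2+y^2/8$ in Eq.~(\ref{bog}), we find for every $\alpha>0$
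\be
\cF_\alpha-1\ge\frac K2+\frac{K'}4-\int|U|\,\bb^2-72\|U\bb\|^2
+\frac{\|\nabla U\|^2}{8\pi\alpha}. \label{key}
\ee

Now let $\alpha$ be small. By Eq.~(\ref{upper}) it suffices to consider
$\cF_\alpha\le1$, and then $\|\bA\|^2\le2$. The fields $\psi$ and $\bb$ have
bounded Fourier support, so their $L^p$ norms are at most $C$ for all $p\ge2$.
The Sobolev inequality $\|U\|_6\le C\|\nabla U\|$ gives
$\|U\bb\|^2\le C\|\nabla U\|^2$ and
\[
\int|U|\,(\bb^2-\psi^2)\le\|U\|_6\,\|\bb-\psi\|\,\|\bb+\psi\|_3
\le\sqrt\alpha\,K+\frac{C\|\nabla U\|^2}{\sqrt\alpha}.
\]
We also have $\int|U|\psi^2\le\|\nabla U\|\,(D(\psi^2)/4\pi)^{1/2}$. Minimizing
Eq.~(\ref{key}) over the number $\|\nabla U\|$ leaves
\be
\cF_\alpha-1\ge\Big(\frac12-\sqrt\alpha\Big)K+\frac{K'}4
-(1+C\sqrt\alpha)\,\frac\alpha2\,D(\psi^2). \label{red}
\ee
As $D(\psi^2)\le C\|\psi\|_{12/5}^4\le C$, this shows that $K+K'\le C\alpha$.
Consequently $N\le\|\bA\|^2=1-\la\bA,\bB-\bA\ra\le1+C\sqrt\alpha$.

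Fix a small $\epsilon>0$. Apply Lemma~\ref{lem} with $\delta=\alpha\ell$,
$\theta=\sqrt{\epsilon\delta}$ and $Q=\epsilon\theta$, which is allowed once
$\alpha$ is small enough. Since $\ln(Q/\delta)\le\ell/2$,
\[
D(\psi^2)\le(1+C\epsilon)\frac{\ell}{\sqrt3}\big(\sqrt K+C\epsilon\alpha\ell\big)
+C\alpha\ell+\frac{CK}{\epsilon^3\alpha\ell}.
\]
Put $\tau=\sqrt K/(\alpha\ell)$. For $\alpha<\alpha_0(\epsilon)$,
Eq.~(\ref{red}) becomes
\[
\frac{\cF_\alpha-1}{\alpha^2\ell^2}\ge\Big(\frac12-\epsilon\Big)\tau^2
-\frac{(1+C\epsilon)\,\tau}{\sqrt{12}}+\frac{K'}{4\alpha^2\ell^2}-C\epsilon .
\]
The left side is not positive, so $\tau\le C$. Completing the square,
\be
\frac{\cF_\alpha-1}{\alpha^2\ell^2}\ge-\frac1{24}
+\frac12\Big(\tau-\frac1{\sqrt{12}}\Big)^2+\frac{K'}{4\alpha^2\ell^2}-C\epsilon .
\label{lower}
\ee

Since $\epsilon$ is arbitrary, Eqs.~(\ref{upper}) and (\ref{lower}) prove
Eq.~(\ref{mass}). For ground states they also force $\tau^2\to1/12$ and
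$K'=o(\alpha^2\ell^2)$, which is Eq.~(\ref{cold}). Finally $\bA-\psi$ and
$\bB-\psi$ tend to zero in $L^2$. A ball holding half the field energy therefore
holds at least a fixed fraction of $\int\psi^2$. By the last claim of
Lemma~\ref{lem}, its radius is at least $c/(\alpha\ell)$.

\section{Helical solutions and their stability}
Now fix any $\alpha>0$. The function $e$ is nonincreasing, so
Eq.~(\ref{upper}) implies $e(\alpha)<1$. Let $I(s)$ be the infimum of
$\cF_\alpha$ at helicity $s$. Rescaling the amplitude of $\bA$ gives
$I(s)=|s|\,e(\alpha|s|)$ for $s\ne0$, and $I(0)=0$. It also gives
$\kappa I(s)\le I(\kappa s)\le I(s)$ for $0<\kappa<1$. In addition
$\sqrt{1-\eta}\,|s|\le I(s)\le|s|$. Thus $I$ is continuous, nondecreasing in
$|s|$, and positive for $s\ne0$.

Let $(\bA_n,U_n)$ be a minimizing sequence for $I(1)$. It is bounded in the
energy norm. We show that a subsequence converges after translations.

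{\em The sequence does not spread out.} By Eq.~(\ref{key}), for large $n$,
\[
\|U_n\|_6\|\bb_n\|_{12/5}^2+72\,\|U_n\|_6^2\|\bb_n\|_3^2
\ge\tfrac12\big(1-e(\alpha)\big)>0 .
\]
All these norms are bounded above, and
$\|\bb_n\|_p\le\|\bb_n\|^{2/p}\|\bb_n\|_\infty^{1-2/p}$. Hence both
$\|\nabla U_n\|$ and $\|\bb_n\|_\infty$ are bounded away from zero.

{\em Splitting costs energy.} Use the same sequence as trial states at a larger
$\alpha$. The lower bound on $\|\nabla U_n\|$ shows that $e$ is strictly
decreasing. It follows that
\be
I(1)<I(s)+I(1-s)\qquad\mbox{for all } s\ne0,1 . \label{sub}
\ee
For $0<s<1$ this comes from $I(s)=s\,e(\alpha s)>s\,e(\alpha)$ and the same bound
for $1-s$. For other $s$, one term on the right is at least $I(1)$ and the other
is positive.

{\em The limit.} The longitudinal part of $\bA_n$ carries no helicity and adds
half its squared norm to $\cF_\alpha$. It therefore tends to zero, and we drop
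it. Then $\bA_n$ is bounded in the Sobolev space $W^{1,2}$. Translate so that
$|\bb_n(0)|$ stays away from zero. A subsequence converges to some $(\bA,U)$,
weakly in the energy norm, strongly in $L^2_{\rm loc}$, and almost everywhere.
As $\bb(0)$ is a bounded linear functional of $\bA\in L^2$, we have $\bA\ne0$.
Put $s=\la\bA,\bB\ra$.

Choose smooth radial cutoffs $\zeta_1,\zeta_2$ with values in $[0,1]$ and
gradients at most $C/r$. Let $\zeta_1$ rise from 0 to 1 between radii $r$ and
$2r$, and $\zeta_2$ between $2r$ and $3r$. The pair $(\zeta_2\bA_n,\zeta_1U_n)$
has helicity
\[
\int\zeta_2^2\,\bA_n\cdot\bB_n\ \longrightarrow\
1-\int(1-\zeta_2^2)\,\bA\cdot\bB\qquad(n\to\infty).
\]
On the support of $\zeta_2$ we have $w(\zeta_1U_n)=w(U_n)$. So the energy of this
pair is at most the part of $\cF_\alpha(\bA_n,U_n)$ in $|x|>r$, plus terms
containing gradients of the cutoffs. These terms are controlled by
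$\|\bA_n\|/r$ and by
\[
\lim_n\|U_n\nabla\zeta_1\|=\|U\nabla\zeta_1\|\le C\|U\|_{L^6(|x|>r)},
\]
and they vanish as $r\to\infty$. The part of the energy in $|x|<r$ is lower
semicontinuous, because $w(U_n)^{1/2}\bB_n$ converges weakly to
$w(U)^{1/2}\bB$. Letting $n\to\infty$ and then $r\to\infty$ gives
\[
I(1)\ge\cF_\alpha(\bA,U)+I(1-s)\ge I(s)+I(1-s).
\]

By Eq.~(\ref{sub}), $s$ is 0 or 1. If $s=0$ then $\cF_\alpha(\bA,U)=0$, contrary
to $\bA\ne0$. So $s=1$ and $(\bA,U)$ is a minimizer. Each of the three terms of
$\cF_\alpha$ is lower semicontinuous and their sum converges, so each converges.
Thus $w(U_n)^{1/2}\bB_n$, $\bA_n$ and $\nabla U_n$ converge strongly in $L^2$. By
dominated convergence so does $\bB_n$.

{\em Field equations.} A minimizer satisfies
\be
\curl(w\bB)+\bA=\mu\bB,\qquad\nabla^2U=2\pi\alpha\,w'\bB^2 \label{el}
\ee
with a Lagrange multiplier $\mu$. The first equation implies
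$\nabla\cdot\bA=0$. These are the static equations (\ref{eom}) with
$\bJ=\mu\bB$, and part (a) is proved.

{\em Stability.} Suppose (b) fails. Then there are configurations at distance at
least $\epsilon$ from all ground states, with helicity tending to 1 and
$\limsup\cE\le I(1)$. Continuity of $I$ forces $\bE_n,V_n\to0$ in $L^2$.
Multiplying $\bA_n$ by factors tending to 1 produces a minimizing sequence. A
translated subsequence converges to a ground state, which is a contradiction.

{\em The potential is weak.} Pairing the first of Eqs.~(\ref{el}) with $\bA$
gives $\mu=\int(w\bB^2+\bA^2)$, so $0<\mu<2$. The field ${\bf Z}=P(w\bB)$ is
divergence-free and has curl $\mu\bB-\bA$. Hence
$\|{\bf Z}\|_4\le C\|{\bf Z}\|_{W^{1,2}}\le C$. Now
\[
\bB+P\big((w-1)\bB\big)={\bf Z}.
\]
By the choice of $\eta$, the Neumann series for this equation converges in both
$L^2$ and $L^4$. Therefore $\|\bB\|_4\le C$, and
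$|U|\le\alpha\,|x|^{-1}*\bB^2\le C\alpha$. This completes the proof of
Theorem~\ref{main}.

In particular, for small $\alpha$ the cutoff is never reached. In the original
units the ground states then solve
\be
\curl\big[(1+2U)\bB\big]+m^2\bA=\mu\bB,\qquad\nabla^2U=4\pi G\,\bB^2 ,
\ee
with $|\mu|\to2m$ as $\alpha\to0$.

\section{Expectations for cosmology}
We now list some consequences. The numbers below are estimates and are not part
of the theorem.
\begin{enumerate}
\item {\em Abundance.} In an ideally conducting Friedmann universe with scale
factor $a$, Eq.~(\ref{hel}) conserves the mean helicity per comoving volume.
The bound $\rho\ge m|h|$ holds in any frame, since an electric field only adds to
$\rho$. So the mean density obeys $\bar\rho\ge m|\bar h|\propto a^{-3}$.
Primordial helicity, for which production mechanisms are
known,\cite{joyce,anber} sets a floor on the density that dilutes like dust. We
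have not shown that cosmic evolution relaxes to this floor.

\item {\em Lifetime.} At finite conductivity $\sigma$ we have
$\bE\cdot\bB=\bJ\cdot\bB/\sigma$. Following Berger,\cite{berger} the
Cauchy--Schwarz inequality in Eq.~(\ref{hel}) gives
$|\Delta H|\le2\,(W\!\int dt\,\|\bB\|^2/\sigma)^{1/2}$, where $W$ is the Joule
heat. If $W$ and the field energy are at most of order $m|H|$, then
$|\Delta H/H|\le C(m^2t/\sigma)^{1/2}$. A light ground state loses helicity on
the time scale $\sigma/4m^2$. A hydrogen plasma at $10^4$~K has
$\sigma\approx0.05$~eV, and this gives
$3\times10^{11}\,(10^{-18}\,{\rm eV}/m)^2$ years.

\item {\em Size.} The condensate is much larger than the Compton wavelength, by
a factor at least of order $1/(\alpha\ell)$. For $m=10^{-22}$~eV and
$M=10^8M_\odot$ we have $\alpha\approx7.5\times10^{-5}$. The filament of Sec.~3.1
then has $L\approx180$~pc and $R\approx10$~pc, while $1/m\approx0.06$~pc. The
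corrections fall off only logarithmically. We have proved that filaments attain
the leading binding energy, but we have not determined the shape of the exact
ground states.

\item {\em The ordinary photon.} A cold helical field has $\rho=\bB^2$. A local
halo density of $0.4$~GeV/cm$^3$ would need $0.09$~G, whereas interstellar
fields are a few microgauss. The ordinary photon in this state can thus supply
less than about $10^{-8}$ of the smooth local halo. This restriction does not
apply to a hidden Stueckelberg photon with its own plasma. Carriers of charge
$q_\chi$ and mass $m_\chi$ can supply the current, while being slow and of
negligible mass, if their density lies in the range
$2m\sqrt\rho/q_\chi\ll n_\chi\ll\rho/m_\chi$.

\item {\em Abelian Higgs mechanism.} Our results concern the Stueckelberg limit.
With a Higgs field of finite mass they can apply only while the field and the
current stay below the thresholds for vortex formation.\cite{adg,ghh} We make no
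claim about the black hole seeds suggested by Govindarajan.\cite{trg}
\end{enumerate}

\section{Conclusions}
The proposal that a Stueckelberg photon forms a dark matter condensate has to be
changed when the medium conducts. The longitudinal quanta become massless there,
but a helical magnetic field with $\bB=\pm m\bA$ is exactly pressureless and
carries a conserved charge. We have proved that gravity binds this field into
ground states which are stable as a set, and we have found their binding energy,
Eq.~(\ref{mass}).

The proof treats gravity in the weak-field approximation and neglects the mass
of the plasma. The stability statement assumes that the evolution exists. The
extension to the full Einstein equations, and the production and thermal history
of a hidden sector with the right helicity, remain open. Subject to these, the
kind of permanence that Thomson sought for atoms is available to dark matter.

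\end{document}
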